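\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cY{{\mathcal Y}}
\def\HH{{\rm H}}
\def\Nu{{\rm N}_1}
\def\ev{{\rm ev}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Mutually uniform projective bundle structures]{A short proof of homogeneity for mutually uniform projective bundle structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Occhetta, Romano and Sol\'a Conde proved that a projective manifold of Picard number two with two mutually uniform projective bundle structures is rational homogeneous. We give a short proof, in which the vector fields are produced from a quadratic relation among divisor classes. The characterization of complete flag manifolds by their $\P^1$-bundles, on which the original proof rests, is not assumed, and we recover it as an application.
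\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Few manifolds of Picard number two are projective bundles in two different ways. The known ones are certain rational homogeneous varieties, including quotients of the groups ${\rm F}_4$ and ${\rm G}_2$, and one non-homogeneous $\P^2$-bundle over the five-dimensional quadric (see \cite{Kan}). The case of relative dimension one was settled by Watanabe \cite{Wa}. In arbitrary relative dimension, Occhetta, Romano and Sol\'a Conde \cite[Theorem~3.2]{ORS} showed that the manifold is homogeneous if the two structures are mutually uniform, that is, if each of them has constant splitting type on the lines in the fibers of the other. Rampazzo and Zhang \cite{RZ} have recently used this theorem to classify the roofs that occur in simple $K$-equivalences.

The proof in \cite{ORS} has two parts. The first uses the theories of uniform flag bundles \cite{MOS5} and of nestings \cite{MOS7} to build a manifold $Z$ which dominates the given one and has as many independent $\P^1$-bundle structures as its Picard number. The second is an appeal to the theorem of Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski \cite{OSWW}, in the form \cite[Theorem~A.1]{OSW}, that such a $Z$ is a complete flag manifold $G/B$. This is where the group comes from, and it is the deep step: one attaches a Dynkin diagram to $Z$ and then has to identify $Z$ with the corresponding homogeneous model.

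In this paper we prove the same statement (Theorem \ref{thm:main}) without any of these results. We keep the idea of passing to $Z$, but we show directly that $T_Z$ is globally generated. On $G/B$, the trivial bundle with fiber the Lie algebra of $G$ has a filtration whose quotients are the cotangent bundle, a trivial bundle and the tangent bundle. A bundle $\cA$ with such a filtration can be written down on any manifold from a relation $\omega_1^2+\dots+\omega_n^2=0$ among $(1,1)$-classes, and the $\P^1$-bundles of $Z$ provide this relation. One computation on $\P^1$ shows that $\cA$ is trivial on their fibers. Hence $\cA$ is trivial, and its quotient $T_Z$ is globally generated. No model is needed, and the exceptional groups require no separate attention. The construction of $Z$ also becomes shorter, because we take flags for both projective bundles at once.

Besides textbook material, we quote three classical results: the classification of uniform bundles of rank at most $r$ on $\P^r$, the existence of rationally connected quotients, and the Borel--Remmert theorem. The first two are also used in \cite{ORS}.

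Several of the ideas have earlier sources. The division into a split and a non-split case, and the use of symplectic flags, come from \cite{ORS}. The towers of $\P^1$-bundles and the finite reflection group come from \cite{OSWW}. Pullback of cohomology to spaces of chains is also used in \cite[Lemma~2.2]{RZ} and in the preprint of Jiang and Li on the Campana--Peternell conjecture \cite[\S 2.1]{JL}. The bundle $\cA$ is modeled on the transitive Courant algebroids of \v{S}evera \cite{Se} and Bressler \cite{Br}, whose existence is obstructed by a Pontryagin class; see \cite{AL} for their relation to parabolic subalgebras. To our knowledge, the use of this bundle to prove homogeneity is new.\par
\medskip
\noindent{\bf Outline:} Section \ref{sec:prelim} collects what we need on bundles over projective spaces, on flags, and on chains of rational curves. Section \ref{sec:setup} fixes the notation and states the theorem. Section \ref{sec:proof} contains the proof: we first obtain the criterion for global generation, and then construct $Z$. In Section \ref{sec:appl} we deduce the characterization of complete flag manifolds.

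\section{Preliminaries}\label{sec:prelim}

All manifolds are complex, connected and projective. A {\em $\P^r$-bundle} is a smooth morphism with fibers isomorphic to $\P^r$, $r\geq 1$. It is locally trivial in the analytic topology, and we do not require it to come from a vector bundle. We write $\P(V)$ for the bundle of one-dimensional quotients of $V$, and $\Nu(Z)$ for the real vector space of numerical classes of $1$-cycles on $Z$. Subbundles have locally free quotients.

\subsection{Bundles on projective spaces}

\begin{theorem}\label{thm:uniform}
Let $V$ be a vector bundle on $\P^r$ with the same splitting type on all lines.
\begin{enumerate}
\item If this type is $(a,\dots,a)$, then $V\simeq\cO(a)^{\oplus\rk V}$ \cite[Ch.~I, Theorem~3.2.1]{OSS}.
\item If $\rk V\leq r$, then either $V$ is a sum of line bundles, or $r\geq 2$ and $V$ is a twist of $T_{\P^r}$ or of $\Omega_{\P^r}$ \cite{VdV,Sa,EHS}.
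\end{enumerate}
\end{theorem}

The sections of $\Omega_{\P^r}(2)$ are the skew forms on $\C^{r+1}$, and a section has no zeros exactly when the form is symplectic. In that case $r$ is odd, and for $r\geq 3$ the kernel of the resulting map $T_{\P^r}\to\cO(2)$ is called a {\em contact distribution}. The next fact is known (see \cite[Corollary~1.6]{DR}). We include a proof, which starts from the usual factorization of the Chern polynomial.

\begin{lemma}\label{lem:contact}
Every subbundle $0\neq D\subsetneq T_{\P^r}$ is a contact distribution.
\end{lemma}

\begin{proof}
Let $m$ be the rank of the globally generated bundle $Q:=(T_{\P^r}/D)(-1)$. The equality $c_t(D(-1))\,c_t(Q)=1+t+\dots+t^r$ holds in ${\mathbb Z}[t]$, since the left side has degree at most $r$. Thus $c_m(Q)=\pm1$, and $c_t(Q)=\prod_{j=1}^m(1+\zeta_jt)$ with distinct complex numbers $\zeta_j$ of modulus one. The zero locus $\Lambda$ of a general section of $Q$ is smooth of codimension $m$ and degree $c_m(Q)$, so it is a linear space, of dimension $r-m>0$. Its normal bundle is $Q|_\Lambda$, whence $\sum\zeta_j=c_1(Q)=m$. This forces $\zeta_j=1$ for all $j$. Therefore $m=1$ and $T_{\P^r}/D\simeq\cO(2)$.
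\end{proof}

\begin{remark}\label{rem:matrix}
A square matrix of homogeneous forms of the same degree which is invertible at every point of $\P^r$ is constant, because its determinant has no zeros.
\end{remark}

\subsection{Flag bundles}\label{ssec:flags}

Let $p:Y\to X$ be a $\P^r$-bundle and $D\subset T_{Y/X}$ a nonzero subbundle. We define a fiber bundle $\cY(D)\to Y$ of flags $F_1\subset\dots\subset F_k\subset D_y$, with $\dim F_j=j$. By Lemma \ref{lem:contact} there are two cases.
\begin{itemize}
\item If $D=T_{Y/X}$, we take $k=r-1$ and all flags.
\item If $D$ is a contact distribution on every fiber, we take $k=(r-1)/2$ and the flags which are isotropic for the nondegenerate form $\bigwedge^2D\to T_{Y/X}/D$ induced by the Lie bracket.
\end{itemize}
Each $F_j$ is tangent to a unique $j$-dimensional linear subspace $\Lambda_j\ni y$ of the fiber of $p$. So $\cY(D)$ is also the variety of complete flags, respectively complete isotropic flags,
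$$\{y\}=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_k$$
in the fibers of $p$. For $j=0,\dots,k$, forgetting $\Lambda_j$ defines a $\P^1$-bundle structure $\rho_j$ on $\cY(D)$, which is a morphism over $X$. (If $r=1$, then $\cY(D)=Y$ and $\rho_0=p$.)

The fibers of $\rho_0$ map onto lines in the fibers of $p$. The fibers of $\rho_1,\dots,\rho_k$ are contracted in $Y$, and they span the kernel of $\Nu(\cY(D))\to\Nu(Y)$. Indeed, $\cY(D)\to Y$ is a tower of $k$ projective bundles, and for $1\leq i,j\leq k$ the line bundle $\det F_i^\vee$ has degree $\delta_{ij}$ on the fibers of $\rho_j$.

\subsection{Chains of rational curves}

\begin{definition}\label{def:enough}
A manifold $Z$ has {\em enough $\P^1$-bundles} if there are $\P^1$-bundles $\pi_i:Z\to Z_i$, $i=1,\dots,m$, whose fiber classes $\Gamma_i$ span $\Nu(Z)$.
\end{definition}

\begin{lemma}\label{lem:chains}
If $Z$ has enough $\P^1$-bundles, then:
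\begin{enumerate}
\item $\HH^j(Z,\cO_Z)=0$ for $j>0$;
\item a class in $\HH^j(Z,\R)$, $j>0$, which is a pullback under every $\pi_i$ is zero;
\item a vector bundle which is trivial on all the fibers of all the $\pi_i$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two points equivalent if they are joined by a chain of fibers of the $\pi_i$. By \cite[Theorem~IV.4.16]{Ko} there are a dense open set $Z^\circ\subset Z$ and a proper surjective morphism $Z^\circ\to R$ whose fibers are equivalence classes. We may take $R$ smooth. If $\dim R>0$, the closure of the inverse image of a prime divisor of $R$ is a nonzero effective divisor which misses an equivalence class. It has degree zero on every $\Gamma_i$, so it is numerically trivial, which is absurd. Hence all points of $Z$ are equivalent.

Let $f_0:B_0\to Z$ be the inclusion of a point. Letting $i$ run cyclically through $1,\dots,m$, define $B_{k+1}:=B_k\times_{Z_i}Z$, with projections $g_k:B_{k+1}\to B_k$ and $f_{k+1}:B_{k+1}\to Z$, so that
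\begin{equation}\label{eq:tower}
\pi_i\circ f_{k+1}=\pi_i\circ f_k\circ g_k.
\end{equation}
The images $f_{k+1}(B_{k+1})=\pi_i^{-1}\pi_i(f_k(B_k))$ form an increasing sequence of irreducible closed sets. They stabilize at a union of equivalence classes, that is, at $Z$. For $k$ large we thus have a surjection $f=f_k$ from a tower of $\P^1$-bundles $B=B_k$ onto $Z$.

The pullback $f^*$ is injective on $\HH^*(Z,\R)$, and on $\HH^*(Z,V)$ for every vector bundle $V$. In fact, cutting $B$ by general hyperplanes gives a generically finite surjection $f'$ from a manifold, and $f'_*f'^*$ is multiplication by $\deg f'$ on de Rham and on Dolbeault cohomology. Since $\HH^j(B,\cO_B)=0$ for $j>0$, we get (1). By (\ref{eq:tower}) and induction, a class as in (2) pulls back to zero on every $B_k$, so it is zero.

A bundle $V$ as in (3) equals $\pi_i^*\pi_{i*}V$ for every $i$, so the same induction shows that $f^*V$ is trivial. By injectivity, the higher cohomology and the real Chern classes of $V$ vanish. Riemann--Roch and (1) give $h^0(V)=\chi(V)=\rk V$. Hence $\HH^0(Z,V)=\HH^0(B,f^*V)$, and the evaluation map $\HH^0(Z,V)\otimes\cO_Z\to V$ is an isomorphism, since its pullback to $B$ is one.
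\end{proof}

\section{Setup}\label{sec:setup}

From now on $Y$ is a manifold of Picard number two, and $p_\pm:Y\to X_\pm$ are two different projective bundle structures, with fibers $\P^{r_\pm}$ and relative tangent bundles $T_\pm$. Let $\cM_\pm$ be the family of lines in the fibers of $p_\pm$, and $\cU_\pm\to\cM_\pm$ the universal line. The evaluation $\ev_\pm:\cU_\pm\to Y$ is the bundle of one-dimensional subspaces of $T_\pm$.

The classes of the lines of $\cM_+$ and $\cM_-$ are not proportional, for otherwise $p_+$ and $p_-$ would have the same fibers. They are therefore a basis of $\Nu(Y)$, and neither projection contracts the lines of the other family.

\begin{assumption}\label{ass:mutual}
The two structures are {\em mutually uniform}: the isomorphism class of the projective bundle $\ell\times_{X_-}Y\to\ell\simeq\P^1$ is the same for all $\ell\in\cM_+$, and likewise with the signs exchanged.
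\end{assumption}

\begin{theorem}[Main Theorem, {\cite[Theorem~3.2]{ORS}}]\label{thm:main}
Every projective manifold $Y$ of Picard number two with two mutually uniform projective bundle structures is rational homogeneous.
\end{theorem}

We first express the assumption in terms of $T_\pm$. The rest of this section also holds with the signs exchanged.

\begin{lemma}\label{lem:type}
The splitting type of $T_-|_\ell$ is the same for all $\ell\in\cM_+$.
\end{lemma}

\begin{proof}
The inclusion $\ell\subset Y$ gives a section $\sigma$ of $\ell\times_{X_-}Y\to\ell$ with normal bundle $T_-|_\ell$. Write $\ell\times_{X_-}Y=\P(V)$, twisting $V$ so that $\sigma$ corresponds to a quotient $V\to\cO_\ell$. The pullback to $\P(V)$ of an ample divisor on $X_+$ is nef, zero on $\sigma$, and positive on lines in the fibers. So it is a positive multiple of the tautological class, and $V$ is nef. Hence the quotient splits, and $V\simeq\cO_\ell\oplus(T_-|_\ell)^\vee$. As the lowest summand of $V$ has degree zero, $V$ is determined by $\P(V)$.
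\end{proof}

Let $\cO_\ell(a)^{\oplus s}\subset T_-|_\ell$ be the sum of the summands of highest degree. By Lemma \ref{lem:type} and Grauert's base change theorem, as $\ell$ varies these form a subbundle
$$S_-\subset\ev_+^*T_-$$
on $\cU_+$. We say that $S_-$ {\em descends} if $S_-=\ev_+^*D_-$ for a subbundle $D_-\subset T_-$. This is automatic if $r_+=1$. If $S_-$ descends, Theorem \ref{thm:uniform}(1) gives
\begin{equation}\label{eq:balanced}
D_-|_P\simeq\cO_P(a)^{\oplus s}\quad\text{for every fiber $P$ of $p_+$.}
\end{equation}

\begin{lemma}\label{lem:descent}
If, for some $y\in Y$, the fibers of $S_-$ are one fixed subspace of $T_{-,y}$ along a line in $\ev_+^{-1}(y)$, then $S_-$ descends.
\end{lemma}

\begin{proof}
The bundle $\det S_-$ has degree zero on this line, hence on all lines in all fibers of $\ev_+$. So the morphism from $\cU_+$ to the Grassmann bundle of $T_-$ defined by $S_-$ is constant on these fibers, and it factors through $Y$.
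\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first show that a manifold with enough $\P^1$-bundles has globally generated tangent bundle. We then construct such a manifold over $Y$.

\subsection{Some preliminary results}\label{ssec:criterion}

\begin{lemma}\label{lem:relation}
If $Z$ has enough $\P^1$-bundles, then $\HH^2(Z,\R)$ has a basis $\omega_1,\dots,\omega_n$ such that $\omega_1^2+\dots+\omega_n^2=0$ in $\HH^4(Z,\R)$.
\end{lemma}

\begin{proof}
Let $K_i$ be the relative canonical class of $\pi_i$, and $A_i:=\pi_i^*\HH^*(Z_i,\R)$. By Leray--Hirsch, $\HH^*(Z,\R)=A_i\oplus K_iA_i$. The bundle $\pi_i^*\pi_{i*}T_{Z/Z_i}$ of vector fields on the fibers, filtered by order of vanishing, has quotients $T_{Z/Z_i}$, $\cO_Z$ and $T_{Z/Z_i}^\vee$. Its second Chern class is $-K_i^2$, so $K_i^2\in A_i$. Therefore
$$s_i(x+K_iy):=x-K_iy\qquad(x,y\in A_i)$$
is a ring automorphism of $\HH^*(Z,\R)$ with fixed ring $A_i$. It acts as $-1$ in top degree, and on $\HH^2(Z,\R)$ it is the integral reflection $x\mapsto x+(x\cdot\Gamma_i)K_i$.

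The group $W$ generated by these reflections of $\HH^2(Z,\R)$ is finite. To see this, regard the $\Gamma_i$ as linear forms on $\HH^2(Z,\R)$. By Lemma \ref{lem:chains}(2) they span the dual space. The nonzero polynomial $x\mapsto\int_Zx^{\dim Z}$ changes sign under $s_i$, so it is divisible by $\Gamma_i$, and then by $\Gamma_i\circ w$ for every $w\in W$. These forms thus lie on finitely many lines. Since $W$ preserves the integral lattice, two proportional forms in the orbit of $\Gamma_i$ agree up to sign. So $W$ permutes a finite spanning set of the dual space, and it is finite.

Let $\omega_1,\dots,\omega_n$ be an orthonormal basis for a $W$-invariant scalar product. The class $\sum\omega_j^2$ does not depend on the orthonormal basis, so it is fixed by every $s_i$. It lies in every $A_i$, and it vanishes by Lemma \ref{lem:chains}(2).
\end{proof}

The next lemma is the source of the vector fields.

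\begin{lemma}\label{lem:extension}
Let $Z$ be a manifold, and let $\omega_1,\dots,\omega_n\in\HH^1(Z,\Omega_Z)$ satisfy $\sum\omega_j^2=0$ in $\HH^2(Z,\Omega^2_Z)$. Then $T_Z$ is a quotient of a vector bundle $\cA$ which is trivial on every smooth rational curve $\Gamma\subset Z$ having trivial normal bundle and $\sum(\omega_j\cdot\Gamma)^2\neq0$.
\end{lemma}

\begin{proof}
For $n$-tuples we write $u\cdot a=\sum u_ja_j$ and $a\wedge a'=\sum a_j\wedge a'_j$. Given an $n$-tuple $a$ of local $1$-forms and a local $2$-form $b$, define a local automorphism of $T_Z\oplus\cO_Z^{\oplus n}\oplus\Omega_Z$ by
$$
g(a,b)(v,u,\xi):=\Big(v,\ \ u+a(v),\ \ \xi+\big(u+\tfrac12a(v)\big)\cdot a+\iota_vb\Big).
$$
Using $\iota_v(a\wedge a')=a(v)\cdot a'-a'(v)\cdot a$, substitution gives
\begin{equation}\label{eq:law}
g(a,b)\,g(a',b')=g\big(a+a',\ b+b'-\tfrac12\,a\wedge a'\big).
\end{equation}
Represent $(\omega_1,\dots,\omega_n)$ by a \v{C}ech cocycle $(a_{\lambda\mu})$ on an affine cover. Up to sign, the cocycle $(a_{\lambda\mu}\wedge a_{\mu\nu})$ represents $\sum\omega_j^2=0$. So there are $2$-forms $b_{\lambda\mu}$ with
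$$b_{\lambda\mu}+b_{\mu\nu}-b_{\lambda\nu}=\tfrac12\,a_{\lambda\mu}\wedge a_{\mu\nu}.$$
By (\ref{eq:law}), the automorphisms $g(a_{\lambda\mu},b_{\lambda\mu})$ satisfy the cocycle condition. They glue the local copies of $T_Z\oplus\cO_Z^{\oplus n}\oplus\Omega_Z$ into a vector bundle $\cA$, and the first component defines a surjection $\cA\to T_Z$.

Let $\Gamma$ be as in the statement, with normal bundle $N$. Along $\Gamma$, each $g(a,b)$ preserves the filtration
$$0\oplus0\oplus N^\vee\ \subset\ T_\Gamma\oplus\cO_\Gamma^{\oplus n}\oplus\Omega_Z|_\Gamma\ \subset\ T_Z|_\Gamma\oplus\cO_\Gamma^{\oplus n}\oplus\Omega_Z|_\Gamma.$$
It is the identity on the outer quotients $N^\vee$ and $N$. On the middle quotient $T_\Gamma\oplus\cO_\Gamma^{\oplus n}\oplus\Omega_\Gamma$ it is $g(a|_\Gamma,0)$, because $2$-forms pull back to zero on a curve. Thus $\cA|_\Gamma$ has a filtration with quotients $N^\vee$, $\cA_\Gamma$ and $N$, where $\cA_\Gamma$ is the bundle of degree zero glued by the $g(a_{\lambda\mu}|_\Gamma,0)$. Extensions of trivial bundles on $\P^1$ are trivial, so it is enough to show that $\cA_\Gamma$ is trivial.

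On $\Gamma$ the map $a\mapsto g(a,0)$ is a homomorphism, by (\ref{eq:law}). Hence $\cA_\Gamma$ depends only on the class of $(a_{\lambda\mu}|_\Gamma)$ in $\HH^1(\Gamma,\Omega_\Gamma)^{\oplus n}$. We may therefore use the standard cover of $\P^1$ and the cocycle $e\,dz/z$, where $e\in\C^n$ is a nonzero multiple of $(\omega_j\cdot\Gamma)_j$. By hypothesis $e\cdot e\neq0$. A global section of $\cA_\Gamma$ is a triple $(v\,\partial_z,u,\xi\,dz)$, with $v,u,\xi$ polynomial in $z$, such that
$$
\left(v\,\partial_z,\quad u+\frac{v}{z}\,e,\quad\Big(\xi+\frac{e\cdot u}{z}+\frac{(e\cdot e)\,v}{2z^2}\Big)dz\right)
$$
is regular at $\infty$. Suppose that it vanishes at $\infty$, where $\partial_z$ has a double zero and $dz$ a double pole. The first entry gives $v=v_0+v_1z$, and the second gives $u=-v_1e$. The third then gives
$$\xi+\frac{e\cdot e}{2}\Big(-\frac{v_1}{z}+\frac{v_0}{z^2}\Big)=O(z^{-3}),$$
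so $\xi=0$ and $v_0=v_1=0$. The section is zero. Hence $\cA_\Gamma$ has no summand of positive degree and, being of degree zero, it is trivial.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $Z$ has enough $\P^1$-bundles, then $T_Z$ is globally generated.
\end{proposition}

\begin{proof}
The classes $\omega_j$ of Lemma \ref{lem:relation} have type $(1,1)$, since $\HH^2(Z,\cO_Z)=0$. Let $\cA\to T_Z$ be the surjection given by Lemma \ref{lem:extension}. Every fiber of $\pi_i$ has trivial normal bundle, and $\sum_j(\omega_j\cdot\Gamma_i)^2>0$ because the $\omega_j$ are a real basis. So $\cA$ is trivial on all these fibers, and it is trivial by Lemma \ref{lem:chains}(3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}

It suffices to find a manifold $Z$ with enough $\P^1$-bundles and a smooth surjective morphism $\psi:Z\to Y$ with connected fibers. Indeed, by Proposition \ref{prop:criterion} the quotient $\psi^*T_Y$ of $T_Z$ is then globally generated. Since $\HH^0(Z,\psi^*T_Y)=\HH^0(Y,T_Y)$, so is $T_Y$, and $Y$ is homogeneous. By the Borel--Remmert theorem \cite{BR}, a homogeneous projective manifold is the product of an abelian variety and a rational homogeneous variety. The first factor is a point, because $\HH^1(Y,\cO_Y)\subset\HH^1(Z,\cO_Z)=0$.

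We choose the signs so that $r_-\leq r_+$, and construct $Z$.

\medskip

\noindent{\em Step $1$: If $T_-|_P$ is a sum of line bundles for some fiber $P$ of $p_+$, then both $S_-$ and $S_+$ descend.}

\medskip

Over $P$, the bundle $S_-$ is the pullback of the sum of the summands of highest degree of $T_-|_P$. So it descends to a subbundle $D_-\subset T_-$, trivially if $r_+=1$ and by Lemma \ref{lem:descent} otherwise.

For $S_+$ we may assume $r_-\geq2$. Then $\rk D_-\geq2$, by Lemma \ref{lem:contact} applied on a fiber of $p_-$. By (\ref{eq:balanced}) we can choose a subbundle $\cO_P(a)^{\oplus2}\subset D_-|_P$. Its one-dimensional subspaces form a subvariety $P\times\P^1\subset\cU_-$, on which $\ev_-$ is the first projection. Since $T_+|_P=T_P$, the restriction of $S_+$ to $P\times\P^1$ is a family of nonzero subbundles of $T_P$ parametrized by $\P^1$.

This family is constant. That is clear if its members equal $T_P$. Otherwise they are contact distributions, by Lemma \ref{lem:contact}, and the quotient line bundle on $P\times\P^1$ is $\cO(2,c)$ for some $c$. The quotient map is then a skew matrix of binary forms of degree $c$, invertible at every point of $\P^1$, and it is constant by Remark \ref{rem:matrix}. Lemma \ref{lem:descent}, applied to a line $\{y\}\times\P^1$, shows that $S_+$ descends.

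\medskip

\noindent{\em Step $2$: If $S_\pm$ descend to $D_\pm\subset T_\pm$, then $Z:=\cY(D_+)\times_Y\cY(D_-)$ has enough $\P^1$-bundles.}

\medskip

For any fiber $P$ of $p_+$, (\ref{eq:balanced}) says that $D_-|_P=E_P\otimes\cO_P(a)$, where $E_P:=\HH^0(P,D_-|_P(-a))$. If $D_-\neq T_-$, then by Remark \ref{rem:matrix} the restriction to $P$ of the form $\bigwedge^2D_-\to T_-/D_-$ comes from a symplectic form on $E_P$, defined up to a scalar. So the restriction of $\cY(D_-)$ to $P$ is the product of $P$ and the variety of complete flags, respectively complete isotropic flags, of $E_P$.

Locally over $X_+$ we may choose a relative hyperplane bundle for $p_+$. The spaces $E_P$ then form a vector bundle, by Grauert's theorem, and a different choice twists it by a line bundle. Their flag varieties therefore form a fiber bundle $\overline{\cY}\to X_+$, which is projective because its relative anticanonical bundle is relatively ample. We obtain
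$$\cY(D_-)\simeq Y\times_{X_+}\overline{\cY},\qquad\text{hence}\qquad Z\simeq\cY(D_+)\times_{X_+}\overline{\cY}.$$
The $\P^1$-bundles $\rho_j^+$ of $\cY(D_+)$ from Section \ref{ssec:flags} are morphisms over $X_+$, so they lift to $Z$ by base change. By symmetry, so do the $\P^1$-bundles $\rho_j^-$ of $\cY(D_-)$.

As in Section \ref{ssec:flags}, the fibers of the lifts of the $\rho_j^\pm$ with $j\geq1$ span the kernel of $\Nu(Z)\to\Nu(Y)$. The fibers of the lifts of $\rho_0^\pm$ map onto lines of $\cM_\pm$, which span $\Nu(Y)$. Together they span $\Nu(Z)$.

\medskip

\noindent{\em Step $3$: If there is no fiber $P$ of $p_+$ on which $T_-$ is a sum of line bundles, then $Z:=\cY(T_+)$ has enough $\P^1$-bundles.}

\medskip

By Lemma \ref{lem:type} and Theorem \ref{thm:uniform}(2), we have $r_-=r_+\geq2$, and each $T_-|_P$ is a twist of $T_P$ or of $\Omega_P$. Two such twists with the same splitting type are isomorphic (recall that $\Omega_{\P^2}\simeq T_{\P^2}(-3)$). Hence there are $T'\in\{T_+,T_+^\vee\}$ and an integer $c$ such that $T_-|_P\simeq T'|_P(c)$ for every $P$.

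As $T_P$ is simple, these isomorphisms are unique up to scalars, and by Grauert's theorem they can be chosen holomorphically, locally over $X_+$. Neither twists nor scalars affect flags, so they induce an isomorphism over $Y$ between the complete flag bundles of $T_-$ and of $T'$. Taking annihilators if $T'=T_+^\vee$, we get $\cY(T_-)\simeq\cY(T_+)=Z$ over $Y$. Thus $Z$ carries the $\P^1$-bundle $\rho_0^-$ as well as all the $\rho_j^+$. The fibers of the $\rho_j^+$ with $j\geq1$ span the kernel of $\Nu(Z)\to\Nu(Y)$, and those of $\rho_0^\pm$ map to a basis of $\Nu(Y)$.

\medskip

Steps $1$ and $2$ provide $Z$ when $T_-$ splits on some fiber of $p_+$, and Step $3$ provides it otherwise. This proves the theorem.\qed

\section{Applications}\label{sec:appl}

Proposition \ref{prop:criterion} holds for any Picard number, and its proof uses only Lemmas \ref{lem:chains}, \ref{lem:relation} and \ref{lem:extension}. It gives a short proof of the characterization of complete flag manifolds in \cite{OSWW} and \cite[Theorem~A.1]{OSW}.

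\begin{theorem}\label{thm:flag}
A manifold $Z$ with enough $\P^1$-bundles is isomorphic to $G/B$, with $G$ semisimple and $B$ a Borel subgroup. In particular, this holds for a Fano manifold all of whose elementary contractions are $\P^1$-bundles.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:criterion}, Lemma \ref{lem:chains}(1) and the Borel--Remmert theorem, $Z$ is rational homogeneous. It is thus given by a set $I$ of marked nodes in the Dynkin diagram of a semisimple group $G$, and we may assume that $I$ meets every connected component. The Picard number of $Z$ is $|I|$, and $Z$ has exactly $|I|$ elementary contractions, each obtained by unmarking one node. Since the $\Gamma_i$ span $\Nu(Z)$, all of these contractions are among the $\pi_i$. If some node were unmarked, some marked node would have an unmarked neighbor, and the corresponding contraction would have fibers of dimension at least two. So every node is marked, and $Z\simeq G/B$. For the last assertion, the extremal rays of a Fano manifold $Z$ span $\Nu(Z)$ by the cone theorem.
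\end{proof}

\end{document}
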